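# Duality and homological smoothness for quantum homogeneous spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $H$ be an affine noetherian Hopf algebra that is Auslander–Gorenstein and Cohen–Macaulay, such as $\mathcal O_q(G)$ or $U_q(\mathfrak g)$. We prove that every quantum homogeneous space of $H$ is Artin–Schelter Gorenstein and has an invertible dualizing bimodule. When $H$ has finite global dimension, we determine which of these spaces are homologically smooth. We also answer Krähmer's question on invertibility of the dualizing bimodule for coideal subalgebras that are faithfully flat on both sides. As an application, all quantum flag manifolds are twisted Calabi–Yau of the classical dimension.

## 1. Introduction

Throughout, $H$ is a Hopf algebra over a field $k$ with bijective antipode $S$. As in [BT], a *quantum homogeneous space* of $H$ is a subalgebra $B$ with $\Delta(B)\subset B\otimes H$ over which $H$ is left and right faithfully flat. Put $B^+=B\cap\ker\varepsilon$. The coalgebra $C=H/B^+H$ plays the role of the isotropy group.

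Write $B^e=B\otimes B^{op}$. The algebra $B$ is *(homologically) smooth* if it has a finite resolution by finitely generated projective $B^e$-modules. We say that $B$ has *duality of dimension $n$* if
$$\operatorname{Ext}^i_{B^e}(B,B^e)=0\ \ (i\ne n),\qquad \omega:=\operatorname{Ext}^n_{B^e}(B,B^e)\ \text{ is an invertible bimodule.}$$
Together these properties give Van den Bergh duality $HH^i(B,-)\cong HH_{n-i}(B,\omega\otimes_B-)$ [VdB]. If in addition $\omega\cong B_\nu$ for an automorphism $\nu$, then $B$ is *twisted Calabi–Yau* with Nakayama automorphism $\nu$.

### Previous results

Brown and Zhang [BZ] proved duality for noetherian AS-Gorenstein Hopf algebras, which is the case $B=H$. Krähmer [Kr] began the extension to homogeneous spaces. He proved duality under three assumptions:

1. $B$ is smooth.
2. The counit is *Gorenstein*, that is, $\bigoplus_i\operatorname{Ext}^i_B(k,B)$ is one-dimensional.
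3. $HB^+=B^+H$.

He verified them for the standard Podleś sphere. His Question 1 asks whether assumption 3 can be dropped, and his Question 2 asks whether the other Podleś spheres are smooth. Liu [Li] answered Question 2 by constructing resolutions of generalized Weyl algebras.

Liu and Wu [LW1] showed that the Auslander–Gorenstein property passes from $H$ to $B$. They also proved duality for pointed $H$, *assuming* that $B$ is AS-Gorenstein. The twisted Calabi–Yau property was established for certain coideal subalgebras of quantized enveloping algebras [LW2], and for connected $H$ of finite Gelfand–Kirillov dimension in characteristic zero [BG]. For general quantum flag manifolds, nonzero twisted Hochschild classes were constructed in degree two [Mt]. To my knowledge, no general theorem provided assumptions 1 and 2, even for $H=\mathcal O_q(G)$.

### Results

For a module $M$ over a noetherian algebra $A$, let $j(M)=\min\{i:\operatorname{Ext}_A^i(M,A)\neq0\}$. The algebra is *Auslander–Gorenstein* if it has finite injective dimension and $j(N)\ge i$ for every submodule $N\subset\operatorname{Ext}^i_A(M,A)$. It is *Cohen–Macaulay* if $j(M)+\operatorname{GKdim}M=\operatorname{GKdim}A<\infty$. Both conditions are imposed for all nonzero finitely generated left and right modules $M$.

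These conditions hold for $U(\mathfrak g)$, $U_q(\mathfrak g)$, $\mathcal O_q(G)$ and all affine noetherian PI Hopf algebras. See [Br, Theorem 3.3] for attributions and further classes.

**Theorem A.** *Let $H$ be affine, noetherian, Auslander–Gorenstein and Cohen–Macaulay. Let $B$ be any quantum homogeneous space of $H$, and put*
$$n=\operatorname{GKdim}H-\operatorname{GKdim}_H(H/B^+H).$$

1. *$B$ is AS-Gorenstein of injective dimension $n$. More precisely, for every finite-dimensional left or right module $V$, the space $\operatorname{Ext}^i(V,B)$ vanishes for $i\neq n$ and has dimension $\dim V$ for $i=n$.*
2. *$B$ has duality of dimension $n$. In particular, $\omega^{-1}[n]$ is a rigid dualizing complex.*

Thus none of Krähmer's three assumptions is needed for such $H$. The next theorem answers his Question 1, with no finiteness hypothesis on $H$.

**Theorem B.** *Every smooth quantum homogeneous space with Gorenstein counit has duality.*

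Unlike duality, smoothness can fail, already for $H=\mathcal O_q(SL_2)$ (§7.4). The following criterion settles the general form of Question 2.

**Theorem C.** *Let $k$ be algebraically closed and let $H$ be noetherian of finite global dimension. For a quantum homogeneous space $B$, the following are equivalent:*

- *(a) $B$ is smooth;*
- *(b) $B$ has finite global dimension;*
- *(c) $W\square_CH$ is a projective $B$-module for every simple right $C$-comodule $W$.*

*If $H$ is cosemisimple, they are also equivalent to:*

- *(d) $C$ is cosemisimple.*

For commutative $H$ in characteristic zero, (a) is automatic, and (d) is Matsushima's theorem that the isotropy group is reductive.

**Corollary D.** *Let $G$ be a simply connected simple complex group and $0<q<1$.*

1. *Every right coideal $*$-subalgebra of $\mathcal O_q(G)$, with its compact real form, is smooth and satisfies Van den Bergh duality.*
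2. *For every standard Levi subgroup $G_0$, the quantum flag manifold $\mathcal O_q(G_0\backslash G)$ is twisted Calabi–Yau of dimension $\dim G-\dim G_0$, with Nakayama automorphism $S^2$.*
3. *Every right coideal subalgebra of $U_q(\mathfrak g)$ whose grouplike elements form a group is twisted Calabi–Yau. The same holds in any pointed Hopf algebra satisfying the hypotheses of Theorems A and C.*

Parts 1 and 2 use the finiteness of $\operatorname{gldim}\mathcal O_q(G)$, recorded in [Br, Theorem 3.3(vi)]. Brown notes that for general $G$ the literature gives full details only for transcendental $q$. A reader who wants to rely only on those proofs should take $q$ transcendental.

The main new tools are a generic freeness theorem for Hopf modules (Theorem 4.3) and a lower bound for the growth of induced modules (Theorem 4.6). The bound forces $\operatorname{Ext}^*_B(k,B)$ to be finite-dimensional, without any explicit resolution.

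Krähmer's definition requires only right faithful flatness. Whether left faithful flatness follows is his Question 3, which is not addressed here. Nor do we address the Brown–Goodearl question of whether every noetherian Hopf algebra is itself Gorenstein.

**Conventions.** We write $\Delta h=h_1\otimes h_2$ for coproducts and $p\mapsto p_0\otimes p_1$ for coactions. For a character $\chi$ of $B$, $k_\chi$ denotes the one-dimensional module on either side, and $k=k_\varepsilon$. A module is $FP_\infty$ if it has a resolution by finitely generated projectives. Finite generation descends along faithfully flat extensions, and hence so does $FP_\infty$, by Schanuel's lemma.

## 2. Hopf modules

Let $B\subset H$ be a right coideal subalgebra. A *left Hopf module* is a left $B$-module and right $H$-comodule whose coaction sends $bp$ to $b_1p_0\otimes b_2p_1$. *Right Hopf modules* are defined likewise, using right $B$-modules. Passing to $B^{op}\subset H^{op}$ interchanges the two notions. Every statement therefore has a mirror version, which we use freely.

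For a left $B$-module $M$ and a left $H$-module $V$, let $B$ act on $M\otimes V$ through $\Delta$. The coaction $\mathrm{id}\otimes\Delta$ makes $M\otimes H$ a left Hopf module. For a right Hopf module $P$ and a right $B$-module $N$, there are isomorphisms
$$P\otimes_B(M\otimes V)\cong(P\otimes_BM)\otimes V,\qquad p\otimes m\otimes v\mapsto p_0\otimes m\otimes p_1v,\tag{1}$$
$$H\otimes V\cong V\otimes H,\qquad h\otimes v\mapsto h_1v\otimes h_2,\tag{2}$$
$$N\otimes_B(M\otimes H)\cong(N\otimes H)\otimes_BM,\qquad x\otimes m\otimes h\mapsto x\otimes S^{-1}(h)\otimes m.\tag{3}$$

The inverse of (1) replaces $p_1$ by $S(p_1)$. The inverse of (2) is $v\otimes h\mapsto h_2\otimes S^{-1}(h_1)v$. Thus $V\otimes H$ is the free left $H$-module on the vector space $V\otimes1$. For (3), observe that the two families of relations
$$xb\otimes m\otimes h=x\otimes b_1m\otimes b_2h,\qquad xb_1\otimes m\otimes S(b_2)h=x\otimes bm\otimes h$$
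imply each other.

The *fibre* $\bar P$ of a right or left Hopf module is $P\otimes_Bk$ or $k\otimes_BP$, respectively. Its *rank* is $\operatorname{rk}P=\dim\bar P$. By (1) and its mirror,
$$P\otimes_BH\cong\bar P\otimes H\quad\text{or}\quad H\otimes_BP\cong\bar P\otimes H.\tag{4}$$
When $B$ is a quantum homogeneous space, we have the following facts.

**(H1)** The fibre functor is exact and faithful, by (4). Hopf modules of finite rank therefore have finite length, and those of rank one, such as $B$, are simple.

**(H2)** A Hopf module is finitely generated if and only if it has finite rank, and it is then $FP_\infty$. This follows from (4) by descent. Every Hopf module is the directed union of its finitely generated Hopf submodules.

**(H3)** The fibre functor is an equivalence from left Hopf modules to right $C$-comodules, and $p\mapsto\bar p_0\otimes p_1$ is an isomorphism $P\cong\bar P\square_CH$ [Ta; MW, Theorem 2.1].

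**(H4)** A finitely generated Hopf module of finite projective dimension is projective. Indeed, for a left Hopf module and $i>0$,
$$\operatorname{Ext}^i_B(P,B)\otimes_BH\cong\operatorname{Ext}^i_H(H\otimes_BP,H)=0.$$
But an $FP_\infty$ module of projective dimension $s$ has $\operatorname{Ext}^s_B(P,B)\ne0$.

Call a left $B$-module $M$ *transverse* if $-\otimes_BM$ is exact on right Hopf modules. Transverse right modules are defined symmetrically.

**Lemma 2.1.** *Let $B$ be a right coideal subalgebra that is simple as a right Hopf module. If $M\neq0$ is a transverse left module, then $M\otimes H$ is a faithfully flat $B$-module.*

*Proof.* Flatness follows from (3). For faithfulness it suffices, again by (3), to show that $P\otimes_BM\ne0$ for every right Hopf module $P\neq 0$.

Take a nonzero finite-dimensional subcomodule of $P$, with basis $x_j$ and coaction $x_j\mapsto\sum_ix_i\otimes c_{ij}$. Let $Y$ be the comodule with basis $y_j$ and coaction $y_j\mapsto\sum_ly_l\otimes S^{-1}(c_{jl})$. The element $z=\sum y_j\otimes x_j$ of the Hopf module $Y\otimes P$ is coinvariant. So $b\mapsto zb$ is a nonzero morphism $B\to Y\otimes P$, and it is injective by simplicity. By transversality, $M$ embeds in $Y\otimes(P\otimes_BM)$. ∎

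## 3. The dualizing bimodule

In §§3–6, $B$ is a quantum homogeneous space.

**Lemma 3.1.** *If $H$ is noetherian, then $B$ is noetherian and is $FP_\infty$ over $B^e$.*

*Proof.* The first claim follows from faithful flatness.

Let $H$ act on $H^e=H\otimes H$ from the right by $(x\otimes y)h=xh_1\otimes S(h_2)y$. This module is free, via $x\otimes y\mapsto x_2y\otimes x_1$. As in (3), comparing relations gives
$$H^e\otimes_H(H/HB^+)\cong H\otimes_BH\cong H^e\otimes_{B^e}B.$$
The left side is $FP_\infty$ over $H^e$, since $H$ is noetherian. Now descend along the faithfully flat extension $B^e\subset H^e$. ∎

Assume for the rest of this section that $B$ is $FP_\infty$ over $B^e$. Put $\omega^i=\operatorname{Ext}^i_{B^e}(B,B^e)$. We give these bimodules Hopf module structures, extending an idea of [Kr].

Suppose a finitely generated bimodule has a coaction making it a Hopf module on both sides. It is then a quotient of $B\otimes Y\otimes B$ for some finite-dimensional subcomodule $Y$. Hence $B$ has a bimodule resolution $F_\bullet$ with colinear differentials, where $F_i=B\otimes Y_i\otimes B$ and $\dim Y_i<\infty$.

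Let $K=\operatorname{Hom}_{B^e}(F_\bullet,B\otimes B)$, formed using the outer bimodule structure. The remaining structure is $(afb)(p)=ub\otimes av$, where $f(p)=u\otimes v$ with summation understood. Define
$$\rho(f)(p)=u_1\otimes v_1\otimes v_2S(p_1)S^2(u_2),\qquad\text{where }u\otimes v=f(p_0).\tag{5}$$
The antipode identities show that $\rho(f)$ is a bimodule map $F_i\to(B\otimes B)\otimes H$. It is therefore an element of $K^i\otimes H$. Since the differentials of $F_\bullet$ are colinear, $\rho$ commutes with the differentials of $K$.

Identify $K^i$ with $B\otimes Y_i^*\otimes B$ by letting $v\otimes\xi\otimes u$ correspond to $y\mapsto\xi(y)u\otimes v$. Then $\rho$ is the tensor product of the coactions of $B$, of $Y_i^*$, and of $B$ twisted by $S^2$. So it is a coaction, and
$$\rho(afb)=a_1f_0b_1\otimes a_2f_1S^2(b_2).\tag{6}$$
Thus $K$ is a complex of left Hopf modules. With the coaction $(\mathrm{id}\otimes S^{-2})\rho$, it is also a complex of right Hopf modules. Its cohomology groups $\omega^i$ inherit both structures.

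For a finite-dimensional left module $V$, we have $V^*\otimes_BK\cong\operatorname{Hom}_B(F_\bullet\otimes_BV,B)$, and $F_\bullet\otimes_BV$ is a free resolution of $V$. There is a symmetric formula for a finite-dimensional right module $W$. If $V^*$ and $W^*$ are transverse, we obtain module isomorphisms
$$V^*\otimes_B\omega^i\cong\operatorname{Ext}^i_B(V,B),\qquad \omega^i\otimes_BW^*\cong\operatorname{Ext}^i_{B^{op}}(W,B).\tag{7}$$
By (H1), these always apply to $V=W=k$.

**Proposition 3.2.** *Suppose there are an integer $n$ and a character $\chi$ such that:*

- *(i) $\operatorname{Ext}^i_B(k,B)$ is $k_\chi$ for $i=n$ and zero otherwise;*
- *(ii) $\operatorname{Ext}^n_{B^{op}}(k_\chi,B)$ is one-dimensional;*
- *(iii) $k_\chi$ is transverse on both sides.*

*Then $B$ has duality of dimension $n$. Moreover, let $\sigma:B\to H$ be the algebra map $\sigma(b)=\chi(b_1)S^2(b_2)$. For some grouplike $g\in C$,*
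$$\omega\cong\{h\in H:\bar h_1\otimes h_2=g\otimes h\},\qquad a\cdot h\cdot b=ah\sigma(b).\tag{8}$$

*Proof.* By (7) and (H1), $\omega^i=0$ for $i\ne n$, and $\omega=\omega^n$ has left fibre $k_\chi$. Let $\phi:\omega\to k$ be the projection to this fibre, so that $\phi(awb)=\varepsilon(a)\phi(w)\chi(b)$. The induced map $\omega\otimes_Bk_\chi\to k$ is nonzero. It is therefore bijective, by (ii), (iii) and (7).

Put $\iota(w)=\phi(w_0)w_1$. By (6), $\iota(awb)=a\,\iota(w)\sigma(b)$. Write $H_\sigma$ and ${}_\sigma H$ for $H$ with $B$ acting through $\sigma$ on the indicated side. There are bimodule isomorphisms
$$H\otimes_B\omega\cong H_\sigma,\quad h\otimes w\mapsto h\iota(w);\qquad\quad \omega\otimes_B{}_\sigma H\cong H,\quad w\otimes h\mapsto\iota(w)h.\tag{9}$$
The first is (4). The second is (1) with $M=k_\chi$ and $V=H$, transported by $S^2$.

By (iii) and Lemma 2.1, both $H_\sigma$ and ${}_\sigma H$ are faithfully flat over $B$. The first isomorphism in (9) now shows that $\omega$ is right flat and left finitely presented. The second shows that it is left flat and right finitely presented. So $\omega$ is finitely generated projective on both sides.

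Using this and (9), we get
$$H\otimes_B\operatorname{End}_{B^{op}}(\omega)\cong\operatorname{Hom}_{B^{op}}(\omega,H_\sigma)\cong\operatorname{Hom}_{H^{op}}(\omega\otimes_B{}_\sigma H,H)\cong H,$$
$$\operatorname{End}_B(\omega)\otimes_B{}_\sigma H\cong\operatorname{Hom}_B(\omega,H)\cong\operatorname{Hom}_H(H\otimes_B\omega,H)\cong H.$$
These maps send $h\otimes\mathrm{id}$ and $\mathrm{id}\otimes h$, respectively, to $h$. By faithful flatness, the natural maps from $B$ to both endomorphism rings are bijective. Morita's theorem shows that $\omega$ is invertible.

Finally, (8) is (H3) applied to the one-dimensional comodule $\bar\omega$. ∎

**Proof of Theorem B.** A smooth algebra has finite left and right global dimension. By (H2) and (H4), all Hopf modules are flat, so every $B$-module is transverse. This gives (iii), and (i) is the hypothesis. The module $k$ has a finite resolution by finitely generated projectives. Dualizing it twice gives $\operatorname{Ext}^n_{B^{op}}(k_\chi,B)\cong k$, which is (ii). ∎

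## 4. Generic freeness and growth

In this section $H$ is affine and noetherian of finite GK dimension. No homological hypothesis is needed. Fix a finite-dimensional subcoalgebra $X_1\ni1$ generating $H$, and put $X_m=X_1^m$ and $\gamma(m)=\dim X_m$.

### Quotient rings

The first lemma is due to Zhao and Zhou [ZZ, Theorem 3.2]. We recall their proof.

**Lemma 4.1.** *For $0\ne y\in H$ there is $\kappa>0$ such that $\dim yX\ge\kappa\dim X$ for every finite-dimensional right coideal $X$.*

*Proof.* Let $H$ act on $H\otimes H$ by left multiplication on the second factor. Consider the $H$-linear maps
$$\theta(x\otimes h)=x_1\otimes hS(x_2),\qquad\psi(x\otimes h)=y_1x\otimes hS(y_2).$$
The map $\theta$ is an automorphism taking $X\otimes H$ onto itself, and $\psi\theta(x\otimes h)=\theta(yx\otimes h)$. So $E=\psi(X\otimes H)$ is free of rank $\dim yX$.

Choose a minimal set of coordinates of the free module $H\otimes H$ onto which $E$ projects injectively. The kernels obtained by omitting one of these coordinates are nonzero and form a direct sum. The set therefore has at most $\operatorname{udim}(H)\dim yX$ elements, where $\operatorname{udim}$ is left uniform dimension.

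By (2), the subspace $\psi(X\otimes1)\subset E$ has dimension $\dim X$. Its coordinates lie in a finite-dimensional subspace $T\subset H$ depending only on $y$. Hence $\dim X\le\dim T\cdot\operatorname{udim}(H)\cdot\dim yX$. ∎

**Lemma 4.2.** *$B$ and $H$ have artinian classical quotient rings $L\subset Q$.*

*Proof.* Apply Lemma 4.1 and its mirror to powers of finite-dimensional right coideals of $B$. This shows that every nonzero one-sided ideal of $B$ has GK dimension $\operatorname{GKdim}B$. The rest is a standard argument with affiliated primes; compare [ZZ, §§4–5].

Define ideals $0=I_0\subset\dots\subset I_s=B$ as follows. Choose $\mathfrak p_j$ maximal among the annihilators of nonzero right submodules of $B/I_{j-1}$, and put $I_j=\{b:b\mathfrak p_j\subset I_{j-1}\}$. Each $\mathfrak p_j$ is prime.

The right $B/\mathfrak p_j$-module $I_j/I_{j-1}$ is torsion-free. Indeed, its torsion submodule is finitely generated on the left, so it is killed by one regular element. It vanishes by maximality of $\mathfrak p_j$.

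The ideal $I_{j-1}$ is the left annihilator of $\mathfrak p_{j-1}\cdots\mathfrak p_1$, so $B/I_{j-1}$ embeds in a free left module. Thus $I_j/I_{j-1}$ maps onto a nonzero left ideal. By the symmetry of GK dimension for noetherian bimodules [KL, Corollary 5.4], $\operatorname{GKdim}B/\mathfrak p_j=\operatorname{GKdim}B$. Hence $\mathfrak p_j$ is a minimal prime.

It follows that an element regular modulo the nilradical has zero left annihilator. By symmetry it is regular. Small's theorem [MR, 4.1.4] now gives $L$, and the case $B=H$ gives $Q$. Regular elements of $B$ remain regular in $H$ by flatness, so $L\subset Q$. ∎

Any left $B$-module $M$ embeds in $V=H\otimes_BM$. So $M\otimes H$ embeds in $V\otimes H$, which by (2) is the free $H$-module on $V\otimes1$. This gives:

**(T)** Regular elements of $B$ act injectively on $M\otimes H$, and hence on $M\otimes Q$. Moreover, $b(m\otimes1)\ne0$ whenever $b\ne0$ and $m\ne0$.

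### Generic freeness

The choice of a point of maximal rank in the next proof follows Skryabin [Sk1], who obtained related results for residually finite-dimensional $H$ [Sk2]. Here a growth argument takes the place of residual finiteness.

**Theorem 4.3.** *If $P$ is a finitely generated right Hopf module, then $P\otimes_BL$ is a free $L$-module of rank $\operatorname{rk}P$.*

*Proof.* For a simple factor ring $A$ of $L$ and a right $A$-module $Y$, put $|Y|=\operatorname{length}Y/\operatorname{length}A$. Choose $A$ so that $r=|P\otimes_BA|$ is maximal. By the Krull–Schmidt theorem we may replace $P$ by a finite direct power, so assume that $r$ is an integer.

By maximality and Nakayama's lemma, $P\otimes_BL$ is generated by $r$ elements. Clearing denominators gives a $B$-linear map $f:B^r\to P$ with torsion cokernel.

It suffices to prove that $f$ is injective. Then $P\otimes_BL\cong L^r$, and extending scalars to $Q$ gives $r=\operatorname{rk}P$ by (4).

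Choose a surjection $\alpha:B^s\to P$. There is a regular $c\in B$ with $\alpha(e_i)c\in\operatorname{im}f$ for every standard basis vector $e_i$. Thus $\alpha c=f\beta$ for some $\beta:B^s\to B^r$, where $c$ denotes coordinatewise left multiplication.

Let $R=A\otimes H$, with the algebra map $\delta:B\to R$ induced by $\Delta$. Put $R_m=A\otimes X_m$, so that $|R_m|=\gamma(m)$. By (1), $P\otimes_BR\cong R^r$ as right $R$-modules. Tensoring our maps with $R$ therefore gives matrices over $R$:
$$f':R^r\to R^r,\qquad\alpha',\beta':R^s\to R^r,\qquad c':R^s\to R^s,\qquad\alpha'c'=f'\beta'.$$
The map $\alpha'$ has a section, and $c'$ is injective by (T).

Suppose $0\ne b\in\ker f$. Then $\delta(b)\in\ker f'$, and $\delta(b)\neq0$ by (T). Choose $a$ so that $R_a$ contains all entries of $\delta(b)$, of the four matrices and of the section. Put $N_m=\ker f'\cap R^r_{m+a}$.

*Upper bound for $N_m$.* Since $c'$ is injective,
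$$|R^s_{m+a}/c'(R^s_m)|=s\big(\gamma(m+a)-\gamma(m)\big).$$
The section shows that $\alpha'(R^s_{m+a})\supset R^r_m$. Hence
$$|f'(R^r_{m+a})|\ge|\alpha'c'(R^s_m)|\ge r\gamma(m)-s\big(\gamma(m+a)-\gamma(m)\big).$$
It follows that
$$|N_m|\le(r+s)\big(\gamma(m+a)-\gamma(m)\big).\tag{10}$$

*Lower bound for $N_m$.* We have $\delta(b)R_m\subset N_m$. Let $z=\sum_{j=1}^ta_j\otimes h_j$ be a nonzero coordinate of $\delta(b)$, with the $a_j$ linearly independent and $h_1\ne0$. By Lemma 4.1, the space $E=z(1\otimes X_m)$ satisfies
$$\dim E\ge\dim h_1X_m\ge\kappa\gamma(m).$$
An ordered basis of $X_{m+a}$ identifies $R_{m+a}$ with a free $A$-module. All coordinates of elements of $E$ lie in the $t$-dimensional span of the $a_j$. So at least $\dim E/t$ positions occur as the first nonzero coordinate of an element of $E$. The module $EA$ thus has length at least $\dim E/t$. Therefore
$$|N_m|\ge\kappa'\gamma(m)\tag{11}$$
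with $\kappa'>0$ independent of $m$.

By (10) and (11), there is $\eta>0$ such that $\gamma(m+a)\ge(1+\eta)\gamma(m)$ for all $m$. This contradicts $\operatorname{GKdim}H<\infty$. ∎

**Corollary 4.4.** *Every finite-dimensional left $B$-module $V$ is transverse, and $\dim P\otimes_BV=\operatorname{rk}P\cdot\dim V$ for every finitely generated right Hopf module $P$.*

*Proof.* The right $Q$-module $V\otimes Q$ has finite length. By (T), regular elements of $B$ act on it bijectively, so it is an $L$–$Q$-bimodule. By (1) and Theorem 4.3,
$$(P\otimes_BV)\otimes Q\cong P\otimes_B(V\otimes Q)\cong(V\otimes Q)^{\operatorname{rk}P}.$$
This proves the formula. Since rank is additive, the right exact functor $-\otimes_BV$ is exact on finitely generated Hopf modules. By (H2) it is exact on all Hopf modules. ∎

### Growth of induced modules

Let $J$ be the radical of $L$, and write $L/J=\prod_iM_{n_i}(D_i)$ with division rings $D_i$. Let $T\subset L$ be spanned by lifts of the matrix units $e^i_{ab}$. Choose a regular $c\in B$ with $Tc\subset B$.

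By Lemma 3.1, the kernel of $B\otimes B\to B$ is generated as a bimodule by the elements $b\otimes1-1\otimes b$, with $b$ in some finite set $\Sigma$. Fix a finite-dimensional right coideal $Z\subset B$ containing $1$, $c$, $Tc$ and $\Sigma$.

We do not assume that $B$ is affine. The next lemma substitutes for that assumption.

**Lemma 4.5.** *A finite-dimensional $Z$-stable subspace $U$ of a left $B$-module $M$ is a submodule.*

*Proof.* By (T), $M\otimes Q$ embeds in the $L$–$Q$-bimodule $L\otimes_B(M\otimes Q)$. Put
$$\Lambda=\{l\in L:\ l(U\otimes Q)\subset U\otimes Q\}.$$
This subalgebra contains $Z$, because $Z$ is a right coideal. Since $U\otimes Q$ has finite length over $Q$, a unit of $L$ lying in $\Lambda$ has its inverse in $\Lambda$. In particular $T\subset\Lambda$. Since $\Sigma\subset\Lambda$, we have $L\otimes_\Lambda L=L$, so $\Lambda\to L$ is a ring epimorphism. We claim that $\Lambda=L$.

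Put $J'=\Lambda\cap J$. The subring $\Lambda/J'$ of $L/J$ contains the matrix units and is closed under inverses. It therefore equals $\prod M_{n_i}(D_i')$ for division subrings $D_i'$, and is semisimple. A ring epimorphism from a semisimple ring is surjective. Applying this to $\Lambda/J'\to L/LJ'L$ gives $L=\Lambda+LJ'L$. Hence $L=\Lambda+J$ and
$$J=LJ'L=(\Lambda+J)J'(\Lambda+J)\subset J'+J^2.$$
So $J^i\subset\Lambda+J^{i+1}$ for all $i\ge0$. Since $J$ is nilpotent, the claim follows.

For $b\in B$ and $u\in U$, we now have
$$b_1u\otimes b_2\in(U\otimes Q)\cap(M\otimes H)=U\otimes H.$$
Applying $\mathrm{id}\otimes\varepsilon$ gives $bu\in U$. ∎

**Theorem 4.6.** *Let $M$ be a left $B$-module, $U\subset M$ a finite-dimensional subspace, and $X\subset H$ a finite-dimensional right coideal. Let $\bar X$ be the image of $X$ in $H/HB^+$. Then, inside $H\otimes_BM$,*
$$\dim(XZ\cdot U)\ge\dim\bar X\cdot\dim U.\tag{12}$$
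*Consequently, if $M\neq0$ is finitely generated,*
$$\operatorname{GKdim}(H\otimes_BM)\ge\operatorname{GKdim}(H/HB^+)+\begin{cases}0&\text{if }\dim M<\infty,\\ 1&\text{if }\dim M=\infty.\end{cases}\tag{13}$$

*Proof.* By (H1), the right Hopf submodule $P=XB\subset H$ has rank $r=\dim\bar X$. By Theorem 4.3, $F=P\otimes_BL$ is free of rank $r$, and it is generated by $X$.

We first find $r$ elements of $XZ$ that are right linearly independent over $B$. The right $D_i$-space $(F/FJ)e^i_{11}$ has dimension $rn_i$ and is spanned by the elements $xe^i_{a1}$ with $x\in X$. Choose from these a basis $v^i_{lb}$, indexed by $1\le l\le r$ and $1\le b\le n_i$. Put
$$y_l=\sum_{i,b}v^i_{lb}e^i_{1b}.$$
Since $y_le^i_{b1}=v^i_{lb}$, the $y_l$ generate $F/FJ$. They lift to elements of $XT$. These lifts generate $F$ by Nakayama's lemma, and so form a basis by comparison of lengths. Multiplying them on the right by $c$ gives independent elements $x^{(1)},\dots,x^{(r)}\in XZ$. They define an injection of right $B$-modules $B^r\to H$.

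Put $V=H\otimes_BM$. By (2), $V\otimes H$ is flat over $B$, so the induced map $(V\otimes H)^r\to H\otimes_B(V\otimes H)$ is injective. Its restriction to $(M\otimes H)^r$ factors through the map
$$(M\otimes H)^r\longrightarrow H\otimes_B(M\otimes H)\cong V\otimes H,$$
which is therefore injective as well. The last isomorphism is (1).

This composite is right $H$-linear. It sends $m\otimes h$ in the $l$-th summand to $x^{(l)}_1m\otimes x^{(l)}_2h$. Since $XZ$ is a right coideal, it restricts to an injection of free right $H$-modules
$$(U\otimes H)^r\hookrightarrow(XZ\cdot U)\otimes H.$$
Comparing uniform dimensions proves (12).

Now let $U\ne0$ generate $M$, and choose $a$ with $Z\subset X_a$. Applying (12) to $X_m$ and $Z^mU$ gives
$$\dim\big(X_{(a+1)m+a}U\big)\ge\dim\bar X_m\cdot\dim Z^mU.$$
The last factor is always at least $1$. If $\dim M=\infty$, Lemma 4.5 shows that the chain $Z^mU$ is strictly increasing, so $\dim Z^mU>m$. This proves (13). ∎

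## 5. Proof of Theorem A

Put $d=\operatorname{GKdim}H$, $d_l=\operatorname{GKdim}(H/HB^+)$ and $d_r=\operatorname{GKdim}(H/B^+H)$.

Let $M$ be a finitely generated left $B$-module, and let $E^i(M)=\operatorname{Ext}^i_B(M,B)$. This is a finitely generated right module. Flatness gives
$$E^i(M)\otimes_BH\cong\operatorname{Ext}^i_H(H\otimes_BM,H).\tag{14}$$
By the Auslander and Cohen–Macaulay conditions, the right side is zero or has GK dimension at most $d-i$. The mirror of (13) therefore gives
$$E^i(M)\ne0\ \Rightarrow\ i\le d-d_r,\qquad\quad\dim E^i(M)=\infty\ \Rightarrow\ i\le d-d_r-1.\tag{15}$$

By (14), faithful flatness and the Cohen–Macaulay condition, the least $i$ with $E^i(k)\ne0$ is $d-d_l$. So (15) gives $d_r\le d_l$. By symmetry $d_r=d_l=d-n$.

It now follows from (15) that $B$ has left injective dimension $n$, that $E^i(k)=0$ for $i\ne n$, and that $E=E^n(k)$ is finite-dimensional. The same holds on the right, with $E'=\operatorname{Ext}^n_{B^{op}}(k,B)$.

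By Lemma 3.1 and (7), $\omega^i=0$ for $i\ne n$, while $\omega^n$ has left rank $\dim E$ and right rank $\dim E'$. Let $V$ and $W$ be finite-dimensional left and right modules. By Corollary 4.4 and (7), their Ext groups into $B$ are concentrated in degree $n$, and
$$\dim\operatorname{Ext}^n_B(V,B)=\dim V\cdot\dim E,\qquad\dim\operatorname{Ext}^n_{B^{op}}(W,B)=\dim W\cdot\dim E'.$$

Since $B$ is noetherian of finite injective dimension on both sides, biduality gives $\operatorname{Ext}^n_{B^{op}}(E,B)\cong k$. Hence $\dim E\cdot\dim E'=1$. This proves part 1.

Write $E=k_\chi$. Conditions (i) and (ii) of Proposition 3.2 have just been checked, and (iii) is Corollary 4.4. So $B$ has duality of dimension $n$. A noetherian algebra of injective dimension $n$ with this property has rigid dualizing complex $\omega^{-1}[n]$ [BZ, Proposition 4.3]. ∎

## 6. Proof of Theorem C

By (H3), condition (c) says that all simple left Hopf modules are projective over $B$.

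**Lemma 6.1.** *For any quantum homogeneous space whose simple left Hopf modules are flat, $\operatorname{w.gldim}B\le\operatorname{pd}_Hk$.*

*Proof.* By (H1) and (H2), all left Hopf modules are flat. In particular, $M\otimes H$ is flat for every left $B$-module $M$. If $P_\bullet$ is a projective resolution of $k$ over $H$, then $M\otimes P_\bullet$ is therefore a flat resolution of $M$. ∎

**(a) ⇒ (b) ⇔ (c).** The first implication is standard. The implication (b) ⇒ (c) is (H4). The converse is Lemma 6.1, since $B$ is noetherian.

**(b) ⇒ (a).** By (H4), simple Hopf modules on both sides are projective. The algebra $B^e$ is a quantum homogeneous space of $H\otimes H^{op}$, with quotient coalgebra $(H/B^+H)\otimes(H/HB^+)$.

Over an algebraically closed field, every simple comodule of a tensor product of coalgebras is a tensor product of simple comodules. By (H3), every simple left Hopf module over $B^e$ thus has the form $P\otimes P'$, where $P$ and $P'$ are simple left and right Hopf modules over $B$. Such a module is projective over $B^e$.

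Lemma 6.1 now gives
$$\operatorname{w.gldim}B^e\le\operatorname{pd}_{H\otimes H^{op}}k\le2\operatorname{gldim}H.$$
Since $B$ is $FP_\infty$ over $B^e$ by Lemma 3.1, it is smooth.

**(d) ⇒ (c).** By (H3), the category of left Hopf modules is semisimple. Each Hopf module $P$ is then a summand of the free $B$-module $B\otimes P$, via the action map.

**(c) ⇒ (d), for cosemisimple $H$.** Let $P'\to P$ be a surjection of left Hopf modules with $P$ simple. By (c) it has a $B$-linear section $s$. Let $\lambda$ be the normalized integral on $H$, and form the usual average
$$\tilde s(p)=s(p_0)_0\;\lambda\big(S^{-1}(p_1)\,s(p_0)_1\big).$$
The identity $S^{-1}(h_2)h_1=\varepsilon(h)$ shows that $\tilde s$ is a $B$-linear section. Invariance of $\lambda$ gives $\lambda(S^{-1}(x)y_2)y_1=\lambda(S^{-1}(x_1)y)x_2$, which shows that $\tilde s$ is colinear. By (H3), every simple $C$-comodule is projective. Hence $C$ is cosemisimple. ∎

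## 7. Applications

### 7.1. Proof of Corollary D(1)

Let $B$ be a right coideal $*$-subalgebra of $H=\mathcal O_q(G)$. It is known that $B$ is a quantum homogeneous space with $C$ cosemisimple (see [MS, Ch]). We recall the reason.

Give $B$ the Haar inner product $\lambda(x^*y)$. For a finite-dimensional unitary comodule $Y$, the Hopf module $B\otimes Y$ is a unitary comodule with finite-dimensional isotypic components. The algebra $B$ acts on it by a $*$-representation. So its Hopf submodules have orthogonal complements that are again Hopf submodules.

Every left Hopf module is a sum of quotients of such modules. It is therefore semisimple, and projective over $B$. In particular, $H$ is a projective left $B$-module with $B$ as a summand. The involution gives the same statement on the right. Thus $B$ is a quantum homogeneous space, and $C$ is cosemisimple by (H3). Theorems A and C apply. ∎

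### 7.2. Proof of Corollary D(2)

Let $\pi:H=\mathcal O_q(G)\to\mathcal O_q(G_0)$ be the restriction map, and let
$$B=\{b\in H:\pi(b_1)\otimes b_2=1\otimes b\}.$$
This is a coideal $*$-subalgebra, and $C=\mathcal O_q(G_0)$ [MS, Corollary 1.5]. Dimensions and tensor product multiplicities of simple comodules do not depend on $q$. So $H$ and $C$ have their classical growth, and $n=\dim G-\dim G_0$. By part 1 and (8), it remains to prove that $\chi=\varepsilon$ and $g=1$.

Restricting the right coaction to the maximal torus grades $B$ by the weight lattice. The ideal $B^+$ is graded, because $\pi(b)=\varepsilon(b)1$ for $b\in B$. Hence $E=\operatorname{Ext}^n_B(k,B)=k_\chi$ is a graded module, and $\chi$ vanishes in nonzero degrees.

**The character.** We use Stokman's generation theorem [St, Theorem 2.5], transported by $S^{-1}$. It says that $B$ is generated by the elements
$$z_{ij}=S(u_{i1})u_{1j}\qquad(1\le i,j\le N).$$
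Here $(u_{ij})$ is the coefficient matrix of a suitable simple comodule, in a weight basis with weights $\mu_i$, and $\mu_1$ is the lowest weight.

The matrix $z=(z_{ij})$ is idempotent. The right $B$-module $zB^N$ is isomorphic to the Hopf module $\sum_ju_{1j}B$. Its rank is the rank of the matrix $\varepsilon(z)=e_{11}$, which is one. By Corollary 4.4, $\chi(z)$ also has rank one.

The element $z_{ij}$ has degree $\mu_j-\mu_i$, so $\chi(z)$ is block diagonal with respect to weights. Being a rank-one idempotent, it lies in a single block, say of weight $\mu$, and has trace one.

We have $S^2(u_{ij})=t_i^{-1}t_ju_{ij}$ with $t_i=q^{\pm(2\varrho,\mu_i)}$. Here $\varrho$ is the half-sum of the positive roots, and the sign is fixed by convention. Applying $S$ to $\sum_iS(u_{1i})u_{i1}=1$ gives
$$\sum_it_iz_{ii}=t_1.$$
Applying $\chi$ yields $(2\varrho,\mu)=(2\varrho,\mu_1)$. Since $\mu_1$ is the lowest weight, $\mu=\mu_1$. This weight has multiplicity one, so $\chi(z)=e_{11}=\varepsilon(z)$. Therefore $\chi=\varepsilon$.

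**The grouplike.** A grouplike of $\mathcal O_q(G_0)$ is determined by its weight. Formula (5), restricted to the torus, gives the natural grading on $K$. So the weight of $g$ is the degree of $E$.

Since $\chi=\varepsilon$ and $\operatorname{gldim}B=n$, there are graded isomorphisms
$$E\cong E\otimes_Bk\cong\operatorname{Ext}^n_B(k,k)\cong\operatorname{Tor}^B_n(k,k)^*.$$
The involution is an antilinear anti-automorphism of $B$ that preserves $B^+$ and negates degrees. By reversing the bar complex, it induces an antilinear bijection of $\operatorname{Tor}_n^B(k,k)$ that negates degrees. This space is one-dimensional, so its degree is zero. Hence $g=1$, and (8) gives $\omega\cong B_{S^2}$. ∎

For $G=SL_2$ and $G_0$ the maximal torus, this recovers [Kr, Theorem 3].

### 7.3. Proof of Corollary D(3)

A pointed Hopf algebra is left and right free over any right coideal subalgebra whose grouplikes form a group [Ma]. So $B$ is a quantum homogeneous space.

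The coalgebra $C$ is pointed, and its grouplikes lift to grouplikes of $H$ [Mo, Corollary 5.3.5]. By (H3), every simple left Hopf module is isomorphic to $Bx$ for a grouplike $x\in H$, and is therefore free. So $B$ is smooth by Theorem C.

By Theorem A and (8), $\omega\cong Bx$ for some grouplike $x$. Hence $\omega\cong B_\nu$ with $\nu(b)=x\sigma(b)x^{-1}$. The map $\nu$ is an automorphism because $\omega$ is invertible. ∎

### 7.4. A singular quantum homogeneous space of $\mathcal O_q(SL_2)$

The conditions of Theorem C can fail. The example is the Podleś sphere with a double root, which is the case $u+v=0$ excluded in [Li]. For the coideal theory of Podleś spheres, see [MS]. We give a direct argument.

Let $\varphi(z)=-(1-z)^2$, and let $B$ be generated by $x,y,z$ with relations
$$xz=q^2zx,\qquad zy=q^2yz,\qquad yx=\varphi(z),\qquad xy=\varphi(q^2z).$$
This noetherian domain is a comodule algebra over $H=\mathcal O_q(SL_2)$. As a comodule it is $\bigoplus_{m\ge0}V_{2m}$, where $V_{2m}$ is simple of dimension $2m+1$ and contains $x^m$ [KS, §4.5].

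First, $x$ acts invertibly on every finite-dimensional module. For a left module, the relations show that $x$ identifies the generalized $z$-eigenspaces for $t$ and $q^{-2}t$, unless $t=1$. A nonzero eigenvalue would thus produce infinitely many eigenvalues. So $z$ is nilpotent and $yx=\varphi(z)$ is invertible. Right modules are handled by duality.

A nonzero one-sided ideal $I$ that is a subcomodule contains $x^m$ for all large $m$. It therefore has finite codimension. Since $x$ acts invertibly on $B/I$, we get $I=B$. Thus $B$ is simple as a Hopf module on both sides. In particular, the character $(x,y,z)\mapsto(1,-1,0)$, composed with the coaction, embeds $B$ as a right coideal subalgebra of $H$.

The quotient division ring $Q$ of $H$ is flat over the noetherian domain $B$ on both sides. By (1) with $V=Q$, the module $k$ is transverse on both sides. Lemma 2.1 shows that $B$ is a quantum homogeneous space.

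However, $\operatorname{gldim}B=\infty$, because $\varphi$ has a multiple root [Ba, Li]. So $B$ has duality by Theorem A but is not smooth, and its isotropy coalgebra is not cosemisimple by Theorem C.
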